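# Exact icosahedral and dodecahedral layering of soft-core bosons in spherical traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ultracold bosons under curved confinement can order in ways that have no counterpart in flat space. Recent simulations of soft-core bosons in a shallow bubble trap found an icosahedral shell of clusters, which becomes covered by a dodecahedral shell as particles are added. Here we prove this sequence in the continuum at large particle number $N$, with no assumption on the number, positions, or symmetry of the clusters. The proof covers a bubble trap with linear walls, and the simulated form of trap with its core made impenetrable. In both cases the radius is tuned to the icosahedron and the bottom of the well is only slightly rounded. Up to an explicit number $N_c$ there are exactly twelve clusters. At $N_c$ twenty more nucleate together, and over a finite range of $N/N_c$ each holds $(N-N_c)/32$ particles to leading order. The key step is a sharp inequality for sphere packings with a radial weight. In the mean-field scaling, the bilayer is also shown to be supersolid.

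---

*Introduction*—Cold atoms make it possible to study how order emerges from a simple Hamiltonian. Bosons with a bounded repulsion are a good example, since at high density they gather in clusters that crystallize while remaining phase coherent. On a thin spherical shell, mean-field theory [1] and path integral Monte Carlo [2] place the clusters at the vertices of polyhedra.

Cinti, Ciardi, Prestipino, and Pellicane [3] recently simulated a trap shallow enough for particles to move radially. They observed twelve clusters forming an icosahedron and, at larger $N$, twenty more forming the dual dodecahedron. Later simulations found a third layer [4] and explored other interactions [5]. The analytical account of the bilayer in Ref. [3] is a lattice gas whose sites are placed on the two polyhedra from the start. As noted there, it cannot reproduce the bilayer with the flat repulsion used in the simulations. Rigorous results for this repulsion relate clusters to close packing, both for classical particles [6] and in Gross–Pitaevskii theory [7], but they do not determine the shells formed in a trap.

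It is thus natural to ask whether the nested polyhedra really have the lowest energy among all three-dimensional arrangements, and where the second shell begins. We answer both questions in a region of trap parameters, obtaining the radii, threshold, and populations in closed form.

*Results*—We take the height and width of the repulsion as units and consider

$$H=\sum_{i=1}^N\left[-\lambda\nabla_i^2+Kv(r_i)\right]+\sum_{i<j}\chi(|\mathbf r_i-\mathbf r_j|), \tag{1}$$

where $\chi(r)=1$ for $r<1$, $\chi(r)=0$ otherwise, and

$$v(r)=\sqrt{(r^p-R^p)^2+4\Omega^2}-2\Omega . \tag{2}$$

We treat two traps:

- The *linear trap* has $p=1$, and all of space is accessible.
- The *quadratic trap* has $p=2$ and a hard wall excluding $r<0.8$. Outside this core it is the trap of Ref. [3], with $K=u_0/2\Omega$.

A configuration is described by the measure $m_N=K^{-1}\sum_i\delta_{\mathbf r_i}$, of mass $\nu=N/K$. Its potential energy is exactly $K^2E[m_N]-N/2$, where

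$$E[m]=\int v\,dm+\frac12\iint\chi(|\mathbf x-\mathbf y|)\,dm(\mathbf x)\,dm(\mathbf y). \tag{3}$$

Let $\mathcal I$ be the vertex set of a regular icosahedron of unit edge, centered at the origin. Erecting a regular tetrahedron outward on each face gives twenty apexes, which form a dodecahedron $\mathcal D$ of edge $1.12$. The two circumradii are

$$R_1=\sqrt{\frac{5+\sqrt5}{8}}\simeq0.95106,\qquad R_2=\frac{\sqrt3\,(3+\sqrt5)}{12}+\sqrt{\frac23}\simeq1.57226 .$$

We write $g=R_2^p-R_1^p$ and $t_+=\max(t,0)$.

**Theorem 1 (layering).** *For either trap and any $\nu_0>0$ there are $\Omega_0>0$ and $\nu_1>12g$ with the following property. Suppose that $0\le R_1^p-R^p\le2\Omega\le2\Omega_0$ and $\nu_0\le\nu\le\nu_1$. Then the minimizers of $E$ among all nonnegative measures of mass $\nu$ are exactly the rotations of*

$$m_*=n_1\sum_{\mathbf x\in\mathcal I}\delta_{\mathbf x}+n_2\sum_{\mathbf x\in\mathcal D}\delta_{\mathbf x}, \tag{4}$$

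*where*

$$n_2=\frac{(\nu-\nu_c)_+}{32},\qquad n_1=\frac{\nu-20n_2}{12},\qquad \nu_c=12\,[v(R_2)-v(R_1)]\le12g . \tag{5}$$

The second shell therefore appears continuously at $N_c=K\nu_c$. From there on it receives five out of every eight added particles, while the first shell does not move.

The proofs are given in the Supplemental Material. Call a set of points a *packing* if its mutual distances are at least 1. At chemical potential $\mu$, minimizing the energy amounts to maximizing $\sum(\mu-v)_+^2$ over packings. The difficulty is that the first shell could deform, or change its number of clusters, to let other clusters come closer. The following inequality rules this out.

**Theorem 2 (packing inequality).** *Let $w(r)=\left(1-|r^p-R_1^p|/g\right)_+^2$. Every packing $X$ in the accessible region of either trap satisfies*

$$\sum_{\mathbf x\in X}w(|\mathbf x|)\le12 . \tag{6}$$

*Equality holds only if the points with $w>0$ form a rotated copy of $\mathcal I$.*

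The range of $w$ is optimal: with any larger $g$, the packing $\mathcal I\cup\mathcal D$ would violate Eq. (6).

We now restore the kinetic energy. With $h=\lambda/K$, the Hartree functional is $E_h[\psi]=h\int|\nabla\psi|^2+E[|\psi|^2]$, where $\int|\psi|^2=\nu$. The superfluid fraction of a condensate $\psi$ is, as usual [7,8], the missing part of its moment of inertia:

$$f_s=\inf_\phi\frac{\int|\psi|^2\,|\nabla\phi-\mathbf u|^2}{\int|\psi|^2\,|\mathbf u|^2},\qquad \mathbf u=\hat{\mathbf z}\times\mathbf r . \tag{7}$$

**Theorem 3 (quantum states).** *Under the hypotheses of Theorem 1, let $N\to\infty$ with $K=N/\nu$. Let $\mathcal U$ be any weak neighborhood of the set of rotations of $m_*$.*

*(a) For fixed $\lambda>0$ and temperature $T\ge0$, the equilibrium probability that $m_N\in\mathcal U$ tends to one. This holds for bosons and for distinguishable particles.*

*(b) Let $\lambda=hK$ with $h>0$ fixed and small enough. Every Hartree minimizer has $|\psi|^2\in\mathcal U$ and $0<f_s<1$. Along subsequences, the bosonic ground state condenses completely into a mixture of these minimizers. Its one-body density matrix $\gamma$, of trace $N$, obeys*

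$$\liminf_{N\to\infty}\frac1N\int_{B_1}\!\int_{B_2}\gamma(\mathbf x,\mathbf y)\,d\mathbf x\,d\mathbf y>0 \tag{8}$$

*for any two nonempty bounded open sets $B_1,B_2$ in the accessible region.*

Taking $B_1$ and $B_2$ around the two shells shows that they are mutually coherent. For $\nu>\nu_c$, part (b) thus describes a bilayer supersolid.

*Discussion*—We have shown that a flat repulsion is enough to produce two nested dual polyhedra. The condition $R\le R_1$ matters because it keeps the icosahedron jammed. For $\Omega=0$ and $R$ slightly above $R_1$, the three clusters of one face can be spread apart along the sphere at no cost. The pocket over that face then moves inward and fills before the others.

The quantum simulations of Ref. [3] use $R=1.15$, and their authors point out that delocalization enlarges the effective particle size. A heuristic comparison is obtained by assuming that this size just jams the icosahedron, so that the second shell lies at $RR_2/R_1=1.90$. With $u_0=1$ and $\Omega=0.0441$, Eq. (5) then gives $N_c\simeq300$, against an observed onset between 300 and 350. At $N=600$ it gives a population ratio of 3.7, against an observed ratio of about three.

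The theorems do not cover those simulation parameters. Theorem 3 is asymptotic in $N$, and $\Omega_0$ and $\nu_1$ come from a compactness argument, so they are not explicit. For the quadratic trap without the hard core, Theorem 1 shows only that any competitor of $m_*$ must put mass at $r<0.8$. Excluding such competitors, as we do for the linear trap, remains open, and so does the structure of the third layer.

*Data availability*—No simulations were performed. The decimals in the proofs are evaluations of the elementary formulas displayed.

---

# Supplemental Material

Section I reduces the minimization of $E$ to a packing problem. In Section II we prove the packing inequality, and in Section III we follow the optimal packing through the threshold, which completes Theorem 1. Section IV treats the quantum system.

## I. From energy to packings

The following is a weighted, continuum form of the Motzkin–Straus theorem [9]. We prove it by the random-ordering argument used for the Caro–Wei bound [10]. Put $f=(\mu-v)_+$ and $W(X)=\sum_{\mathbf x\in X}f(\mathbf x)^2$, and omit from all packings the points where $f=0$. By compactness, $W$ attains a maximum $W_{\max}$.

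**Lemma 1.** *Every measure $m$ of mass $\nu$ satisfies $E[m]-\mu\nu\ge-W_{\max}/2$. Equality holds for $m=\sum_{\mathbf x\in X}f(\mathbf x)\delta_{\mathbf x}$ with $X$ optimal. If the optimal packings are exactly the rotations of $\mathcal I$, or exactly those of $\mathcal I\cup\mathcal D$, there are no other cases of equality.*

*Proof.* Let $U(\mathbf x)$ be the mass of the open unit ball around $\mathbf x$. It is positive $m$-almost everywhere. Completing the square,

$$E[m]-\mu\nu=\int\left(\tfrac12U+v-\mu\right)dm\ge-\frac12\int\frac{f^2}{U}\,dm, \tag{SM1}$$

with equality only if $U=\mu-v$ almost everywhere.

Let points arrive in time as a Poisson process of intensity $dm\,dt$. Keep a point if no earlier arrival lies at distance less than 1. The kept points form a packing. An arrival at $(\mathbf x,t)$ is kept with probability $e^{-tU(\mathbf x)}$, so the mean weight of this packing is $\int f^2U^{-1}dm$. This cannot exceed $W_{\max}$, which proves the bound. Substitution shows that the stated measures attain it.

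Suppose now that equality holds. Then the kept set is almost surely optimal. Take up to three points of $\operatorname{supp}m$ with mutual distances greater than 1. With positive probability the first arrivals fall arbitrarily close to them, and are all kept. Since the rotation group is compact, these points belong to a common optimal packing.

Fix an optimal kept set $X\subset\operatorname{supp}m$, and let $\mathbf y\in\operatorname{supp}m$, so that $|\mathbf y|\ge R_1$. From each of the six antipodal pairs of icosahedral vertices of $X$, choose one with $\mathbf x\cdot\mathbf y\le0$. Two of the chosen vertices are nonadjacent. These two and $\mathbf y$ have mutual distances greater than 1, so they lie in a common optimal packing. That packing is $X$, because two non-antipodal vertices determine a centered icosahedron. Hence $m$ is supported on $X$, and its masses are $U=f$. ∎

## II. The packing inequality

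We assign a cap on the unit sphere to each point and compare areas using Euler's formula. This strategy goes back to Fejes Tóth [11], and caps whose size depends on the distance from the origin were used by Hales [12]. Here the caps are chosen to overlap in such a way that the bound remains sharp all the way out to $R_2$.

Write $s=r^2$, $s_1=R_1^2\simeq0.904508$, and $s_2=R_2^2\simeq2.471995$. A cap of angular radius $\rho$ has area $A(\rho)=2\pi(1-\cos\rho)$. The directions of $\mathcal I$ have regular pentagonal Voronoi cells of area $\pi/3$, with inradius and circumradius

$$a_0=\tfrac12\arccos\tfrac1{\sqrt5}\simeq0.553574,\qquad\rho_0=\arccos\sqrt{\tfrac{5+2\sqrt5}{15}}\simeq0.652358 .$$

Each side cuts from the circumscribed cap a segment of area $c=[A(\rho_0)-\pi/3]/5\simeq0.048605$. Define

$$S_0=A(\rho_0)-6c\simeq0.998592,\qquad q=S_0\left(\frac{s_2-s}{s_2-s_1}\right)^2\simeq0.406425\,(s_2-s)^2 .$$

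Note that $12S_0=4\pi-12c$.

### A. Choice of the caps

Let $\theta(r,r')$ be the angle opposite the unit side in a triangle with sides $r,r',1$. Two points of a packing at radii $r,r'$ subtend at least this angle at the origin. Differentiation gives

$$\partial_r\theta=-\frac{\cot\alpha}{r},\qquad\cos\alpha=\frac{r^2+1-r'^2}{2r},\qquad\text{hence}\quad\partial_r\partial_{r'}\theta>0 . \tag{SM2}$$

The function $\vartheta(r)=\theta(r,R_1)$ decreases from $2a_0$ at $R_1$ to $\rho_0$ at $R_2$.

We use two selections of points from a packing. Selection A consists of those with $0.64\le r<b=R_2$, and selection B of those with $0.329\le r\le b=1.25$. Each selected point receives a cap of radius $\rho$ centered on its direction:

| type | range | parameter | $\rho$ |
|---|---|---|---|
| inner | $r<R_1$ | $\Delta=[\vartheta(b)-\theta(r,b)]_+$ | $\rho_0-\Delta$ |
| middle | $R_1\le r\le1.4$ | $\Delta=2a_0-\vartheta(r)$ | $\rho_0-0.94\Delta$ |
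| outer | $1.4<r<R_2$ | $d=\vartheta(r)-\rho_0$ | $2d$ |

Since $\vartheta(1.4)\simeq0.79517$, middle points have $\Delta<0.32$ and outer points have $0<d<0.143$. For inner points,

$$\cos\theta(r,b)=\frac{r+(b^2-1)/r}{2b}. \tag{SM3}$$

Their $\Delta$ is thus largest at the lower end of the selection, where it is below $0.3$. We call inner and middle points *large*, and put $a=a_0-\Delta>0.23$ for them.

The angles between selected points obey three bounds.

(i) *Two large points subtend at least $a+a'$.* For two middle points, Eq. (SM2) gives $\theta(r,r')\ge\vartheta(r)+\vartheta(r')-2a_0$. For $r<R_1\le r'\le b$ it gives

$$\theta(r,r')\ge\vartheta(r')+\theta(r,b)-\vartheta(b)\ge\vartheta(r')-\Delta(r). \tag{SM4}$$

Two inner points subtend at least $2a_0$, because a triangle with two sides $R_1$ enclosing a smaller angle has diameter less than 1.

(ii) *A large point and an outer point subtend at least $\rho+d$, where $\rho$ belongs to the large point.* For an inner point this is Eq. (SM4). For a middle point at $r$ and an outer point at $r'$, we have $r^2+1-r'^2\le\frac12(r^2+1-s_1)$. Equation (SM2) then gives $\partial_r\theta(r,r')\ge\frac12\vartheta'(r)$. Integrating from $R_1$ yields $\theta\ge\rho_0+d-\Delta/2\ge\rho+d$.

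(iii) *Two outer points subtend more than $0.636$, so their caps are disjoint.* In this range $\theta$ decreases in both arguments, and $\theta(R_2,R_2)>1/R_2>0.636$.

Large points have $\rho-a<0.12$ and $\rho>0.33$. By (i)–(iii), no cap contains the center of another.

### B. Overlaps

Suppose that the part of the rim of a cap of radius $\rho$ lying inside a second cap subtends the angle $2\varphi$ at the center of the first. Integrating the normal velocity along this arc shows how the overlap area changes. Its derivative is $2\varphi\sin\rho$ with respect to $\rho$, and $-2\sin\rho\sin\varphi$ with respect to the distance between the centers.

Consider the segment cut from a cap of radius $\rho=\rho_0-0.94\Delta$ by a great circle at distance $a=a_0-\Delta$ from its center. Here $\cos\varphi=\tan a/\tan\rho$ decreases with $\Delta$, so $\varphi\ge\pi/5$. The derivative of the segment area with respect to $\Delta$ is $2\sin\rho\,(\sin\varphi-0.94\varphi)$. This is negative, since $\sin(\pi/5)/(\pi/5)<0.936$. The segment therefore has area at most $c$, and the same is true for the smaller caps of inner points. By (i), two large caps overlap in an area of at most $2c$.

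Let $\ell(d)$ be the overlap of caps of radii $2d$ and $\rho_0$ whose centers are $\vartheta=\rho_0+d$ apart. If a large cap meets an outer cap, enlarge it to radius $\rho_0$, keeping fixed its point nearest to the outer center. By (ii), the overlap is at most $\ell(d)$.

We next show that

$$G(d):=A(2d)-3\ell(d)\ge1.04\,q . \tag{SM5}$$

We have $G(0)=0$ and $G'=\sin2d\,(4\pi-12\varphi+6\sin\varphi)$. The spherical law of cosines and $\cot\vartheta>0.98$ give

$$\cos\varphi=\frac1{2\cos d}+\cot\vartheta\,\tan\frac d2\;\frac{1+2\cos d}{2\cos d}\ge\frac12+0.735\,d ,$$

so that $\varphi\le\pi/3-0.848d$. The bracket in $G'$ equals $3\sqrt3$ at $\varphi=\pi/3$ and has slope at most $-6$. Therefore

$$G'\ge2d\left(1-\tfrac23d^2\right)(5.196+5.08d)\ge2d\,(5.196+4.5d),$$

and $G\ge5.196d^2+3d^3$.

To bound $q$, put $\kappa=1-s_1$ and

$$J=-\frac{ds}{d\vartheta}=\frac{2s\sqrt{4s-(s+\kappa)^2}}{s+\kappa}. \tag{SM6}$$

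For $s\ge1.96$, the inequality $(1+t)^{-2}\le1-2t+3t^2$ with $t=\kappa/s$ gives

$$J^2\le16s-32\kappa+48\kappa^2/s-4s^2\le13.168-4(s-2)^2 .$$

Thus $y=s_2-s$ satisfies $y\le3.63d$, and $J^2\le12.28+3.78y\le12.28+13.8d$. Since $y$ is the integral of $J$ over an interval of length $d$, the Cauchy–Schwarz inequality gives $y^2\le12.28d^2+6.9d^3$. Hence $1.04q\le5.192d^2+2.92d^3$, which proves Eq. (SM5). In particular, $\ell\le A(2d)/3<0.086<2c$.

### C. The area bound

Give a large point the score $S=A(\rho)-6c$, and an outer point the score $S=1.04q$. All scores lie in $(0,S_0]$.

**Lemma 2.** *For either selection, $\sum S\le12S_0$.*

*Proof.* By (iii) there are at most $4\pi/A(0.318)<40$ outer points, each with score below $0.12$. This settles the case of at most two large points, so assume there are at least three.

Let $\mathbf e_i$ be the center of cap $C_i$, and put $\mathbf t_i=\mathbf e_i/\cos\rho_i$. Then $C_i=\{\mathbf e:\mathbf e\cdot\mathbf t_i\ge1\}$. No cap contains another center, so $\mathbf e_i\cdot\mathbf t_i>1>\mathbf e_i\cdot\mathbf t_j$ for $j\ne i$. Every $\mathbf t_i$ is therefore a vertex of the convex hull of these points.

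The edge graph of this hull is planar, and the vertices in any half-space induce a connected subgraph. A direction covered by $k\ge1$ caps thus lies in at least $k-1$ overlaps corresponding to edges (an inclusion–exclusion bound of the type in Ref. [13]). Integrating over the sphere,

$$\sum_i|C_i|\le4\pi+\sum_{\text{edges }ij}|C_i\cap C_j| .$$

Set $\ell_i=2c$ for large points and $\ell_i=\ell(d_i)$ for outer points. We have shown that $|C_i\cap C_j|\le\min(\ell_i,\ell_j)$. For $0<t<2c$, the number $k(t)$ of vertices with $\ell_i>t$ is at least three. By planarity these vertices span at most $3k(t)-6$ edges, so

$$\sum_{\text{edges}}\min(\ell_i,\ell_j)\le\int_0^{2c}[3k(t)-6]\,dt=3\sum_i\ell_i-12c .$$

It follows that $\sum_i(|C_i|-3\ell_i)\le4\pi-12c=12S_0$. Equation (SM5) completes the proof. ∎

### D. Scores and weights

We first show that $S>q$ for $R_1<r<R_2$. This is immediate for outer points. For middle points,

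$$\frac{d\ln J}{ds}=\frac{\kappa}{s(s+\kappa)}+\frac{2-s-\kappa}{4s-(s+\kappa)^2}>0.023-0.016>0 .$$

Thus $\vartheta$ is convex in $s$, and so is $S$, whose derivative is $-1.88\pi\sin\rho/J$. At any node $\bar s$ in this range, the difference $F=S-q$ therefore satisfies

$$F(s)\ge F(\bar s)+F'(\bar s)(s-\bar s)-0.4065\,(s-\bar s)^2. \tag{SM7}$$

We use four nodes:

| $\bar s$ | $\rho$ | $J$ | $S$ | $F$ | $F'$ | interval |
|---|---|---|---|---|---|---|
| $s_1$ | 0.65236 | 2.927 | 0.9986 | 0 | 0.049 | $(s_1,1.02]$ |
| 1.1025 | 0.59143 | 3.175 | 0.7756 | 0.0134 | 0.076 | $[1.02,1.35]$ |
| 1.5625 | 0.46315 | 3.527 | 0.3703 | 0.0341 | −0.009 | $[1.35,1.7]$ |
| 1.96 | 0.35910 | 3.626 | 0.1091 | 0.0026 | −0.156 | $[1.7,1.96]$ |

The right side of Eq. (SM7) is concave. It is positive at both ends of each interval, except at $s_1$, where it vanishes. Hence $S>q$.

*Quadratic trap.* We use selection A. For $R_1\le r<R_2$ we have $S_0w=q$. Inner points have $\rho=\theta(r,R_2)$, so $S$ is concave in $r$ by Eq. (SM3), whereas $w$ is convex. The functions $S$ and $S_0w$ agree at $R_1$, and at $r=0.8$ they equal $0.716$ and $0.690$. Thus $S>S_0w$ whenever $w>0$ and $r\ne R_1$.

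*Linear trap.* We use $\bar S=\frac34S_A+\frac14S_B$, where each score is set to zero outside its selection. Lemma 2 gives $\sum\bar S\le12S_0$. The weight is positive for $2R_1-R_2<r<R_2$, where $2R_1-R_2\simeq0.32986$, and it is convex on each side of $R_1$. For $R_1<r<R_2$,

$$S_0w=q\left(\frac{R_1+R_2}{r+R_2}\right)^2 .$$

We check $\bar S>S_0w$ in five ranges.

1. For $R_1<r\le1.25$, we have $\bar S=S_A>q>S_0w$.
2. For $1.25<r\le1.35$, the tangent at the third node gives $\bar S\ge\frac34[0.3703-0.749(r^2-1.5625)]$. This bound is concave in $r$. It exceeds $0.277$ and $0.131$ at the two ends, where $S_0w$ is below $0.269$ and $0.128$.
3. For $1.35<r<R_2$, we have $S_0w<0.746q<\bar S$.
4. For $0.6\le r<R_1$, Eq. (SM3) gives $S_B=S_0$. This suffices up to $r=0.64$, where $w<1/4$. On $[0.64,R_1]$ the score $\bar S$ is concave and ends at $S_0$, which covers the rest.
5. For $r<0.6$, both $S_B$ and $w$ are nondecreasing. At $r=0.329,\,0.43,\,0.57$, the score $S_B$ exceeds $0.11,\,0.62,\,0.96$. At $r=0.43,\,0.57,\,0.6$, the quantity $4S_0w$ is below $0.105,\,0.60,\,0.76$.

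For both traps, Lemma 2 now yields Eq. (6). Equality forces every point with $w>0$ to have $r=R_1$, so there are twelve such points, with mutual angles at least $2a_0$. By Fejes Tóth's solution of the twelve-point Tammes problem [11], they form a regular icosahedron. This proves Theorem 2. ∎

## III. Evolution of the structure through the threshold

Put $n=\mu-v(R_1)$ and $\Gamma=v(R_2)-v(R_1)$. Since $v$ is 1-Lipschitz in $z=r^p$, we have $\Gamma\le g$. Let $X_*=\mathcal I$ for $n\le\Gamma$, and $X_*=\mathcal I\cup\mathcal D$ for $n>\Gamma$.

**Lemma 3.** *Given $n_0>0$, there are $\Omega_0,\eta>0$ such that the optimal packings are exactly the rotations of $X_*$ whenever $0\le R_1^p-R^p\le2\Omega\le2\Omega_0$ and $n_0\le n\le g+\eta$.*

*Proof.* Otherwise there is a sequence of parameters with $\Omega\to0$ and $n\to\bar n\in[n_0,g]$, each admitting an optimal packing $X$ that is not a rotation of $X_*$.

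*Convergence.* Along a subsequence, $X$ converges to a packing $\bar X$ in the ball $r\le R_2$. The function $f$ converges uniformly to $(\bar n-|r^p-R_1^p|)_+$, which is at most $\bar n\sqrt w$. Since $W(X)\ge12n^2$, Theorem 2 shows that $\bar X$ contains $\mathcal I$, after a rotation.

Every direction makes an angle $\beta\le\rho_0$ with some vertex of $\mathcal I$. Along that direction, the squared distance to the vertex is $r^2+s_1-2rR_1\cos\beta$. It is convex in $r$, below 1 at $r=0$, and at most 1 at $r=R_2$, with equality only if $\beta=\rho_0$. Hence all other points of $\bar X$ belong to $\mathcal D$. Far along the sequence, $X$ thus consists of twelve points $\mathbf x_i$ near $\mathcal I$ and at most one point near each apex.

*Rigidity.* Let $\xi\in\mathbb R^{36}$ be the displacement of the $\mathbf x_i$ from $\mathcal I$. Rotate $X$ to minimize $|\xi|$, so that $\xi$ is orthogonal to infinitesimal rotations. Put $\zeta_i=|\mathbf x_i|^p-R_1^p$, and let $e_{ij}=|\mathbf x_i-\mathbf x_j|^2-1\ge0$ on the thirty edges. Below, $C$ denotes constants that are uniform along the sequence.

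Consider a smooth function of the $\mathbf x_i$ that is invariant under rotations and icosahedral relabelings. Its gradient at $\mathcal I$ is radial and of equal size at all vertices. Its linear term is therefore proportional to that of $\sum\zeta_i$, with a sign that can be read from a dilation. In particular, $\sum e_{ij}=k\sum\zeta_i+O(|\xi|^2)$ with $k>0$. As $e_{ij}\ge0$,

$$\sum_i\zeta_i\ge-C|\xi|^2,\qquad|e|\le C(|\zeta|+|\xi|^2). \tag{SM8}$$

By Dehn's theorem [14], a convex polyhedron with triangular faces is infinitesimally rigid, so the linearization of $e$ vanishes only on rigid motions. That of $\zeta$ excludes translations. Thus $|\xi|\le C(|e|+|\zeta|+|\xi|^2)$, and Eq. (SM8) gives

$$|\xi|\le C|\zeta| . \tag{SM9}$$

*Second shell.* Let $\mathbf y_k(\xi)$ be the point near the $k$th apex at unit distance from the three vertices of its face. These three distances are local coordinates near the apex. The radius increases with each of them, because the radial direction is a positive combination of the three bond directions. A point of $X$ near this apex therefore has radius at least $|\mathbf y_k|$, with equality only at $\mathbf y_k$.

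For a regular icosahedron of radius $r$, we have $|\mathbf y_k|=r\cos\rho_0+\sqrt{1-r^2\sin^2\rho_0}$. The derivative at $R_1$ is $0.365>0$. The symmetry argument above and Eq. (SM8) then give

$$\sum_k\left(|\mathbf y_k|^p-R_2^p\right)\ge-C|\xi|^2 .$$

Near $R_2$, the function $f^2$ is nonincreasing in $z$ and has a uniformly Lipschitz derivative. The second shell therefore contributes at most $20f(R_2)^2+C|\xi|^2$ to $W(X)$.

*First shell.* Write $v(|\mathbf x_i|)-v(R_1)=v'\zeta_i+Q(\zeta_i)$, where $v'\ge0$ is the derivative with respect to $z$ at $R_1$. For $|\zeta_i|\le2\Omega$ we have $d^2v/dz^2\ge5^{-3/2}/(2\Omega)$. By convexity,

$$Q(\zeta_i)\ge\frac{\zeta_i^2}{23\max(2\Omega,|\zeta_i|)} .$$

This also holds for $\Omega=0$, with $v'=0$ and $Q=|\zeta_i|$. The Lipschitz bound on $v$ gives

$$f(\mathbf x_i)^2\le n^2-2nv'\zeta_i-2nQ(\zeta_i)+\zeta_i^2 .$$

Adding the two shells and using Eqs. (SM8) and (SM9),

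$$0\le W(X)-W(X_*)\le\left[C-\frac{2n_0}{23\max(2\Omega,|\zeta|)}\right]|\zeta|^2$$

whenever $\zeta\ne0$. The bracket is eventually negative, so $\zeta=0$, and hence $\xi=0$. If $f(R_2)>0$, optimality then puts a point exactly at every apex. If $f(R_2)=0$, no further point has positive weight. In either case $X=X_*$, a contradiction. ∎

*Proof of Theorem 1.* Take $n_0=\nu_0/32$ and $\nu_1=12(g+\eta)$. The measure $\sum_{X_*}f\,\delta_{\mathbf x}$ has mass $12n+20(n-\Gamma)_+$. As $n$ runs over $[n_0,g+\eta]$, this mass takes every value in $[\nu_0,\nu_1]$. By Lemmas 1 and 3, the rotations of this measure are the only minimizers at that mass. Its populations are $n_1=n$ and $n_2=(n-\Gamma)_+$, which is Eq. (5). ∎

## IV. Quantum states and superfluid fraction

Let $E_*=E[m_*]$. The kernel in Eq. (3) is the indicator of an open set, so $E$ is weakly lower semicontinuous. Since $v\to\infty$, its sublevel sets at fixed mass are compact. Theorem 1 therefore gives a constant $c_{\mathcal U}>0$ such that

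$$E[m]\ge E_*+c_{\mathcal U}\qquad\text{for }m\notin\mathcal U . \tag{SM10}$$

For a trial function, dilate $m_*$ by $1+2t$ and replace each point mass by the square of a smooth bump of radius $t$ with the same mass. The interaction energy is unchanged, the trap energy changes by $O(t)$, and the kinetic energy is $O(h/t^2)$. Choosing $t=h^{1/3}$,

$$\min E_h\le E_*+Ch^{1/3}. \tag{SM11}$$

The corresponding $N$-particle product state has energy at most $K^2(E_*+Ch^{1/3})$.

*Proof of Theorem 3(a).* Here $h=\lambda/K\to0$. We have $\langle H\rangle\ge K^2\langle E[m_N]\rangle-N/2$. By Eq. (SM10) and Markov's inequality, it is enough to show that $\limsup\langle H\rangle/K^2\le E_*$. At $T=0$ this follows from the trial state.

For $T>0$, let $\mathcal F(T)$ be the free energy. The Gibbs variational principle gives $\langle H\rangle\le2\mathcal F(T)-\mathcal F(2T)$ and $\mathcal F(T)\le K^2[E_*+o(1)]$. For $0<\tau<1$ and $K\ge1$,

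$$H\ge\tau\sum_i\left[-\lambda\nabla_i^2+v(r_i)\right]+(1-\tau)\left(K^2E_*-N/2\right).$$

The one-body operator has a finite partition function that does not depend on $N$. Hence $\mathcal F(2T)\ge(1-\tau)K^2E_*-C_\tau N$ for either statistics. Letting $N\to\infty$ and then $\tau\to0$ proves the claim. ∎

*Proof of Theorem 3(b).* Equations (SM10) and (SM11) give $|\psi|^2\in\mathcal U$ for small $h$. A minimizer and its modulus both solve

$$-h\nabla^2\psi+\left(v+\chi*|\psi|^2\right)\psi=\mu\psi,\qquad\mu\nu\le2E_h[\psi]. \tag{SM12}$$

By the maximum principle, $|\psi|$ is strictly positive in the interior of the accessible region. It is then the nondegenerate ground state of the operator in Eq. (SM12), so $\psi>0$ up to a constant phase.

We use the following theorem of Lewin, Nam, and Rougerie [15]. Consider a mean-field Hamiltonian whose one-body part is bounded below with compact resolvent, and whose pair interaction is bounded. For any sequence of bosonic states with energy within $o(N)$ of the minimum, a subsequence of the normalized $k$-body density matrices converges in trace norm, for all $k$, to $\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\,dP(u)$. Here $P$ is a probability measure on normalized Hartree minimizers.

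This applies to $H/K$, whose coupling is $\nu/N$, and gives the condensation statement. Every subsequential limit in Eq. (8) has the form $\int dP(u)\int_{B_1}|u|\int_{B_2}|u|$, which is positive.

On a small interior ball $\psi$ is bounded away from zero. On that ball $\mathbf u$ has a positive $L^2$ distance from all gradients, because $\nabla\times\mathbf u\ne0$. Hence $f_s>0$.

Finally, multiplying Eq. (SM12) by $(1+r^2)\psi$ and integrating gives $\int(v-\mu)(1+r^2)\psi^2\le h\nu$. The third moment of $\psi^2$ therefore stays bounded as $h\to0$. Any sequence of minimizers with $h\to0$ has a subsequence whose densities converge to a rotation of $m_*$. Choose a smooth, compactly supported $\phi$ with $\nabla\phi=\mathbf u$ at the clusters of this limit. The numerator of Eq. (7) then tends to zero, while the denominator has a positive limit. Thus $f_s<1$ for every minimizer once $h$ is small enough. ∎
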